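\documentclass{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\nR}{\mathrm{NR}}
\newcommand{\dl}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fbd}{\mathrm{fbd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the jumps of the holomorphic closure dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32B20, 32V40; Secondary 32B05, 32D15}

\keywords{real analytic sets; holomorphic closure dimension; Gabrielov regularity; CR codimension; Hartogs extension}

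\begin{abstract}
Let $R\subset\C^n$ be a semianalytic set of pure dimension $d$ whose holomorphic closure dimension is generically $h$, and put $c=2h-d$. The set where this dimension exceeds $h$ is empty if $c\le1$, and otherwise we prove the optimal bound $\min\{d-1,2h-4\}$ for its dimension. When $R$ is a manifold we classify the germs of this set, for every $c$. For $c\ge5$ we describe the holomorphic closure dimension completely: a function $\R^d\to\{h,\dots,n\}$ with minimum $h$ comes from a real analytic embedding into $\C^n$ if and only if it is upper semicontinuous and the set where it exceeds $h$ is C-analytic. A Hartogs phenomenon for analytic relations shows that $5$ cannot be lowered.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:intro}

For $R\subset\C^n$ and $p\in R$, the \emph{holomorphic closure dimension} $\dim_{HC}R_p$ is the least dimension of a complex analytic germ at $p$ containing $R_p$. It is upper semicontinuous in $p$. The main theorem of Adamus and Shafikov~\cite[Thm.~1.1]{AS}, which builds on~\cite{S}, states that on an irreducible real analytic set of dimension $d$ this function is constant off a real analytic subset of dimension less than $d$. For semialgebraic $R$ its level sets are semialgebraic~\cite{AR}, but an example in~\cite{AS}, based on one of Paw{\l}ucki~\cite{P1}, shows that in general they need not be subanalytic. These results do not say which sets can be exceptional, or how the dimension can behave along them. Here we find the optimal bound on the size of the exceptional set, and we prove a converse to the theorem of Adamus and Shafikov.

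Let $R$ be a closed semianalytic subset of an open set in $\C^n$, of pure dimension $d>0$. We say that $R$ has \emph{generic holomorphic closure dimension} $h$ if $\dim_{HC}R_p=h$ on a dense open subset of $R$. Then $h\le d\le 2h$, and we put
\[
c=2h-d,\qquad S(R)=\{p\in R:\ \dim_{HC}R_p>h\}.
\]
The number $c$ is the CR codimension of $R$ at a generic point, and $S(R)$ is the \emph{exceptional set}. A generic dimension exists when $R$ is a connected manifold, and when $R$ is the set of points of maximal dimension of a C-irreducible C-analytic set. Irreducibility in the sense of~\cite{AS} is not enough: Example~\ref{ex:irreducible} shows that \cite[Thm.~1.1]{AS} needs some such global hypothesis. Our proofs do not use that theorem.

\begin{theorem}
\label{thm:size}
Let $R$ have pure dimension $d$ and generic holomorphic closure dimension $h$.
\begin{itemize}
\item[(i)] If $c\le1$, then $S(R)=\varnothing$.
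\item[(ii)] If $c\ge2$, then $S(R)$ is locally contained in a real analytic set of dimension at most $\min\{d-1,2h-4\}$. If $R$ is the set of $d$-dimensional points of a C-irreducible C-analytic set of dimension $d$, then $S(R)$ lies in a single C-analytic set satisfying this bound.
\item[(iii)] If $c=2$, then $S(R)$ is locally contained in a complex analytic set of complex dimension at most $h-2$.
\end{itemize}
Whenever $h\le d\le 2h-2$ and $n>h$, the bound in \emph{(ii)} is attained by a real analytic submanifold of $\C^n$.
\end{theorem}

A jump forces $h<n$ and $d\le2h-2$, so none occurs if $d\ge2n-3$. The case $n\le2$ of this is in~\cite{AS}. Part~(i) is essentially due to Brunella~\cite{Br}, who stated it for Levi-flat sets; we use his argument in Lemma~\ref{lem:big-fibre}. Lamel and Lebl~\cite{LL} showed that there are no jumps on a coherent set whose Segre varieties have constant dimension.

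We turn to the converse. Let $M$ be a connected real analytic manifold. A real analytic embedding $\iota:M\to\C^n$ \emph{realizes} a function $f$ on $M$ if $f(p)=\dim_{HC}\iota(M)_{\iota(p)}$ for all $p\in M$. We call an integer-valued function $f$ with minimum $h$ \emph{admissible} if it is upper semicontinuous and $\{f>h\}$ is C-analytic in $M$. As in~\cite{AS}, a theorem of Paw{\l}ucki implies that every realized function is admissible. Our main result is that for $c\ge5$ there is no other restriction, not even on the ambient dimension.

\begin{theorem}
\label{thm:converse}
Let $h\le d$ and $h<n$. Let $M$ be a closed connected real analytic submanifold of $\R^{2h-5}$ of dimension $d$; for instance, $M=\R^d$ with $c\ge5$. A function $f:M\to\{h,\dots,n\}$ with minimum $h$ is realized by a closed real analytic embedding $M\to\C^n$ if and only if it is admissible. If $n=h+1$, the same holds with $\R^{2h-4}$ in place of $\R^{2h-5}$.
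\end{theorem}

For example, every closed subset of a hyperplane in $\R^5$ is the set of points at which some embedded copy of $\R^5$ in $\C^7$ is a local uniqueness set for holomorphic functions. The theorem also shows that for $c\ge4$ every proper real analytic germ in $\R^d$ is an exceptional set. The two remaining codimensions are more rigid.

\begin{theorem}
\label{thm:low}
Let $h\le d$, $h<n$ and $c\in\{2,3\}$. Consider the germs of pairs $(M,S(M))$ at points of $S(M)$, where $M\subset\C^n$ is a real analytic manifold of dimension $d$ and generic holomorphic closure dimension $h$. Up to real analytic diffeomorphism, these are exactly the germs $(N,N\cap Z)$ at $0\in\C^{h-1}$, where $Z$ is a proper complex analytic germ, and $N$ is $\C^{h-1}$ if $c=2$ and a smooth real analytic hypersurface if $c=3$.
\end{theorem}

Thus the germs of exceptional sets of manifolds are known for all $(n,d,h)$. Finally, both thresholds in Theorem~\ref{thm:converse} are exact.

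\begin{theorem}
\label{thm:sharp}
Let $h\le d\le 2h$.
\begin{itemize}
\item[(i)] If $c\le3$, no embedding of $\R^d$ with generic holomorphic closure dimension $h$ has $\{x_1\cdots x_d=0\}$ as its exceptional set.
\item[(ii)] If $c=4$, there is an admissible semialgebraic function $\R^d\to\{h,h+1,h+2\}$ with minimum $h$ that is not realized in any $\C^n$, even near the origin.
\end{itemize}
Hence, for $n\ge h+2$, all admissible functions $\R^d\to\{h,\dots,n\}$ with minimum $h$ are realized in $\C^n$ if and only if $c\ge5$.
\end{theorem}

The obstruction in (ii) is an extension theorem of Hartogs type (Proposition~\ref{prop:hartogs}). We do not determine exactly which functions occur when $2\le c\le4$ and $n\ge h+2$.

Section~\ref{sec:background} collects the tools. The four theorems are proved in Sections~\ref{sec:size}--\ref{sec:sharp}, apart from the last assertion of Theorem~\ref{thm:size}, which is verified among the examples of Section~\ref{sec:examples}.

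%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the Euclidean norm. A subset of a real analytic manifold is \emph{C-analytic} if it is the zero set of a global real analytic function. Equivalently, it is the trace of a complex analytic subset of a complexification of the manifold (\cite{C}, \cite{WB}). A C-analytic set is \emph{C-irreducible} if it is not a union of two smaller ones. In that case it is the trace of an irreducible complex analytic set of the same dimension~\cite{WB}.

Let $A$ be a connected complex manifold and let $\vp:A\to\C^n$ be holomorphic, of generic rank $r^1(\vp)$. For $a\in A$, let $\vp_a^*:\OO_{\vp(a)}\to\OO_a$ be the pull-back and let $\hat\vp_a^*$ be its completion. Set
\[
r^2_a(\vp)=\dim\hat\OO_{\vp(a)}/\ker\hat\vp^*_a,\qquad r^3_a(\vp)=\dim\OO_{\vp(a)}/\ker\vp^*_a ,
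\]
so that $r^1\le r^2_a\le r^3_a$. Let $\nR(\vp)=\{a:r^3_a(\vp)>r^1(\vp)\}$. We shall use the following two results.

\begin{theorem}
\label{thm:GP}
\emph{(a) (Gabrielov~\cite{Ga2})} If $a\in\nR(\vp)$, then $r^2_a(\vp)>r^1(\vp)$.

\emph{(b) (Paw{\l}ucki~\cite{P2}; see also~\cite{BCR2})} $\nR(\vp)$ is a proper analytic subset of $A$.
\end{theorem}

A real analytic embedding $\iota:M\to\C^n$ of a connected manifold extends to a holomorphic map $\vp$ on a connected complexification of $M$. For $p\in M$, the ideal of holomorphic germs vanishing on $\iota(M)$ near $\iota(p)$ is $\ker\vp_p^*$. Therefore
\begin{equation}
\label{eq:hc}
\dim_{HC}\iota(M)_{\iota(p)}=r^3_p(\vp).
\end{equation}
So the generic value is $r^1(\vp)$, and the exceptional set is $M\cap\nR(\vp)$. By Theorem~\ref{thm:GP}(b), every realized function is admissible.

\begin{lemma}
\label{lem:kernel}
\emph{(a)} If $\Phi:A\to\C^h$ has generic rank $h$ and $\Psi$ is holomorphic near $\Phi(a)$, then $r^3_a(\Psi\circ\Phi)=r^3_{\Phi(a)}(\Psi)$.

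\emph{(b)} The ideal $\ker\vp^*_a$ is constant as $a$ ranges over a connected subset of a fibre of $\vp$.
\end{lemma}

\begin{proof}
Part (a) holds because $\Phi^*_a$ is injective. For (b), let $F\in\OO_{\vp(a)}$. Then $F\circ\vp$ is holomorphic in a neighbourhood of the whole fibre, and the points near which it vanishes identically form an open and closed subset of that neighbourhood.
\end{proof}

Next let $A$ be an irreducible complex analytic set of dimension $d$, and let $\vp:A\to\C^n$ have generic rank $h$. Write $\fbd_a\vp$ for the dimension at $a$ of the fibre through $a$. This is upper semicontinuous in $a$, and
\[
B(\vp)=\{a\in A:\ \fbd_a\vp>d-h\}
\]
is a proper analytic subset of $A$ (\cite[Ch.~V, \S3]{Lo}). Remmert's rank theorem \cite[Ch.~V, \S6]{Lo} says that, if the fibres of a holomorphic map on a pure $d$-dimensional analytic set have constant dimension $e$, then each point has arbitrarily small neighbourhoods whose images are locally analytic of pure dimension $d-e$. It gives part~(a) below. The count in part~(b) was used in~\cite{AS} for $n\le2$.

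\begin{lemma}
\label{lem:fibres}
\emph{(a)} Each point of $A\setminus B(\vp)$ has a neighbourhood whose image is locally analytic of dimension $h$. In particular, $\nR(\vp)\subset B(\vp)$ if $A$ is smooth.

\emph{(b)} On every irreducible analytic subset of $B(\vp)$ the rank of $\vp$ is at most $h-2$, and $\vp(B(\vp))$ is a countable union of complex manifolds of dimension at most $h-2$.
\end{lemma}

\begin{proof}
A component of a fibre that has dimension greater than $d-h$ lies in $B(\vp)$. So the fibres of $\vp|_{B(\vp)}$ have dimension at least $d-h+1$ at every point, and the generic rank on each component of $B(\vp)$ is at most $(d-1)-(d-h+1)$. Now (b) follows from \cite[Ch.~V, \S3]{Lo}.
\end{proof}

\begin{lemma}
\label{lem:division}
Let $V$ be a domain, $E\subset V$ a compact set, and $0\ne\delta\in\OO(V)$. There is a constant $C$ such that $\sup_E|g|\le C^j\sup_V|\delta^jg|$ for all $g\in\OO(V)$ and $j\ge1$.
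\end{lemma}

\begin{proof}
Each point of $E$ is the centre of a closed affine disc in $V$ on whose boundary $\delta\ne0$. On the boundaries of small translates of this disc, $|\delta|$ is bounded below. Apply the maximum principle on these discs and use the compactness of $E$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:size}}
\label{sec:size}

Let $\dl(\zeta)=(\zeta,\bar\zeta)\in\C^n_z\times\C^n_w$, let $\pi(z,w)=z$, and let $\tau(z,w)=(\bar w,\bar z)$.

\begin{lemma}[cf.~{\cite[\S3]{Br}}]
\label{lem:big-fibre}
Let $A$ be an irreducible $\tau$-invariant complex analytic germ at $\dl(p)$, on which $\pi$ has generic rank $h$. If $\fbd_{\dl(p)}(\pi|_A)\ge h$, then $\pi$ maps $A$ into a complex analytic germ of dimension $h$.
\end{lemma}

\begin{proof}
By symmetry, $A$ contains $Y\times\{\bar p\}$ for an irreducible $h$-dimensional germ $Y$ at $p$. Choose a representative of $Y$ of pure dimension $h$, analytic in an open set $V$, and an irreducible representative of $A$ in $\pi^{-1}(V)$. The rank of $\pi$ on $Y\times\{\bar p\}$ is $h$. By Lemma~\ref{lem:fibres}(b), there is therefore a point $a=(y,\bar p)$ of this set, close to $\dl(p)$, outside $B(\pi|_A)$.

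Let $Y'$ be a component of the germ $Y_y$, and let $A'$ be a component of $A_a$ containing $Y'\times\{\bar p\}$. By the rank theorem, $\pi(A')$ is an irreducible germ of dimension $h$. It contains $Y'$, so it equals $Y'$. Thus the analytic set $A\cap\pi^{-1}(Y)$ has interior points in $A$, and hence is all of $A$.
\end{proof}

We begin the proof of the theorem with an observation. Suppose that an irreducible complex analytic set $A$ of dimension $d$ contains $\dl(R')$, for a non-empty open subset $R'$ of $R$. A totally real $d$-manifold lies in no proper analytic subset of $A$. So, at a generic point $q\in R'$, the set $A$ is smooth, it is the complexification of $R$, and $\pi|_A$ has constant rank. By~\eqref{eq:hc},
\begin{equation}
\label{eq:generic}
\dim_{HC}R_q\ \text{ equals the generic rank of }\pi|_A,\ \text{ for generic }q\in R'.
\end{equation}

Fix $p\in R$, and let $A_1,\dots,A_l$ be small irreducible representatives of the components of the smallest complex analytic germ containing $\dl(R_p)$. This germ is $\tau$-invariant. It has dimension at most $d$, because $R_p$ lies in a real analytic germ of dimension $d$ (see~\cite{BM}). By minimality, each $A_j$ contains points of $\dl(R)$, arbitrarily close to $\dl(p)$, that lie in no other component. Since $R$ has pure dimension $d$, it follows that $\dim A_j=d$, that the germ of $A_j$ is $\tau$-invariant, and, by~\eqref{eq:generic}, that $\pi|_{A_j}$ has generic rank $h$.

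Put $B_j=B(\pi|_{A_j})$ and $e_j=\fbd_{\dl(p)}(\pi|_{A_j})$. If $e_j=d-h$ or $e_j\ge h$, then $\pi$ maps the germ of $A_j$ into an $h$-dimensional germ, by Lemmas~\ref{lem:fibres}(a) and~\ref{lem:big-fibre}. For the other $j$, the same is true of the germ of $A_j$ at any point outside $B_j$. Since $R_q\subset\bigcup_j\pi((A_j)_{\dl(q)})$ for $q$ near $p$, there is a neighbourhood $U$ of $p$ with
\begin{equation}
\label{eq:contain}
S(R)\cap U\ \subset\bigcup_{d-h<e_j<h}\dl^{-1}(B_j).
\end{equation}

If $c\le1$, no integer lies strictly between $d-h$ and $h$. This proves (i).

The real analytic set $\dl^{-1}(B_j)$ has dimension at most $\dim_\C B_j\le d-1$. It is also contained in $\pi(B_j)$, so its dimension is at most $2h-4$, by Lemma~\ref{lem:fibres}(b). This proves the local part of (ii). In the C-irreducible case, $\dl(R)$ lies in one irreducible $d$-dimensional complex analytic set $A$, closed in a neighbourhood of the diagonal. By~\eqref{eq:generic}, $R$ does have a generic holomorphic closure dimension, namely the generic rank of $\pi|_A$. The same arguments show that the C-analytic set $\dl^{-1}(B(\pi|_A))$ contains $S(R)$ and satisfies the bound.

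If $c=2$, then $e_j=h-1=d-h+1$ for every $j$ in~\eqref{eq:contain}. By semicontinuity, near $\dl(p)$ the fibres of $\pi$ on each component of $B_j$ have constant dimension $h-1$. By the rank theorem, $\pi$ maps the germ of $B_j$ into a complex analytic germ of dimension at most $(d-1)-(h-1)=h-2$. This proves (iii).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:converse}}
\label{sec:converse}

Write the points of $\C^k$ as $t=(x,s)\in\R^{2k-1}\times\R$, where $s=\im t_k$, and let $\gamma(x)=(x,\|x\|^2)$. The following model starts from Osgood's map~\cite{O}. It uses the mechanism of Gabrielov's example~\cite{Ga1}, in which a divergent series becomes convergent after composition with that map. Making such a series depend on a parameter is an idea of Paw{\l}ucki~\cite{P1}. The strict convexity of $\gamma$ will let us prescribe where the series diverge, and lacunarity will make the divergent ones analytically independent.

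\begin{proposition}
\label{prop:model}
Let $K_1,\dots,K_m$ be closed subsets of $\R^{2k-1}$, where $m\ge0$. There are entire functions $H_1,\dots,H_m$ on $\C^k\times\C^2$ such that the map
\[
\Psi(t,u,v)=(t,\,u,\,uv,\,ue^v,\,H_1,\dots,H_m)\in\C^{k+3+m}
\]
satisfies $r^3_{(t,u,v)}(\Psi)=k+2$ for $u\neq0$, and
\[
r^3_{(\gamma(x),0,v)}(\Psi)=k+3+\#\{i:\ x\in K_i\}.
\]
If $m=0$, then $r^3_{(t,0,v)}(\Psi)=k+3$ for all $t\in\C^k$.
\end{proposition}

\begin{proof}
Where $u\ne0$, any map of this form is an immersion, which gives the first assertion. We denote the coordinates in the target by $(t,y,z)\in\C^k\times\C^3\times\C^m$.

\emph{Step 1: construction.} The homogeneous polynomials of degree $\nu\ge1$ in $y$ form a space of dimension $\binom{\nu+2}{2}$. So there is one, $P_\nu$, with $\max_{|y|\le1}|P_\nu|=1$, such that $P_\nu(1,v,e^v)$ vanishes at $v=0$ to order at least $\nu^2/2$. Let $T\ge1$. On the circle $|v|=eT$ we have $|P_\nu(1,v,e^v)|\le\exp(eT\nu)$, and the Schwarz lemma gives
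\begin{equation}
\label{eq:small}
|P_\nu(1,v,e^v)|\le\exp(eT\nu-\nu^2/2)\qquad(|v|\le T).
\end{equation}

Choose a sequence $(i_j,x_j)_{j\ge1}$ with $x_j\in K_{i_j}$, such that every point of $K_i$ is the limit of a subsequence of $(x_j)$ along which $i_j=i$. (If all $K_i$ are empty, all the sums below are empty.) The function $\|x\|^2-s-\|x-x_j\|^2$ is real affine in $(x,s)$, so it is the real part of a complex affine function $L_j(t)$. At the point $t^j=(x_j,\|x_j\|^2-1/j)$ we have $\re L_j=1/j$.

We define entire functions $a_j(t)$ and integers $\nu_j$ inductively, starting from $\nu_0=1$. Given those with smaller index, put
\[
G_i^j(t,y)=\sum_{1\le l<j,\ i_l=i}a_l(t)^{\nu_l}P_{\nu_l}(y),
\]
and choose $b_j>j$ such that
\begin{equation}
\label{eq:b}
|G^j_i(t,y)|\le b_j|y|\qquad(|t|\le j,\ |y|\le1,\ 1\le i\le m).
\end{equation}
Set $a_j=\exp(3j(\log b_j)L_j)$, so that $|a_j(t^j)|=b_j^3$. Then choose $\nu_j\ge2\nu_{j-1}$ so large that $|a_j(t)|\le e^{\nu_j/4}$ for $|t|\le j$. Finally, put
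\[
G_i=\sum_{i_j=i}a_j(t)^{\nu_j}P_{\nu_j}(y)\in\OO(\C^k)[[y]],\qquad
H_i=\sum_{i_j=i}a_j(t)^{\nu_j}u^{\nu_j}P_{\nu_j}(1,v,e^v).
\]
For $|t|,|u|,|v|\le T\le j$, the $j$-th term of $H_i$ is at most $T^{\nu_j}\exp(eT\nu_j-\nu_j^2/4)$ in modulus, by~\eqref{eq:small}. Hence $H_i$ is entire.

\emph{Step 2: reduction to a formal identity.} Fix $t^0=\gamma(x_0)$ and $v_0$, and let $J=\{i:x_0\in K_i\}$. If $i\notin J$, then $x_0$ is at positive distance from $K_i$. So on some neighbourhood of $t^0$ we have $\re L_j\le0$, that is $|a_j|\le1$, for all $j$ with $i_j=i$. There $G_i$ converges for $|y|<1$. Thus $\Psi$ maps a neighbourhood of $(t^0,0,v_0)$ into the manifold $\{z_i=G_i(t,y),\ i\notin J\}$. This manifold has dimension $k+3+\#J$ and coordinates $(t,y,z_J)$. It remains to show that a holomorphic germ $F(t,y,z_J)$ at $(t^0,0,0)$ with $F\circ\Psi=0$ is zero.

Let $V$ be a small ball about $t^0$. Write $G=(G_i)_{i\in J}$ and $G^j=(G^j_i)_{i\in J}$, and let
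\[
F[G]=F(t,y,G(t,y))\in\OO(V)[[y]].
\]
If $F_\nu(t,y)$ are the homogeneous parts of $F[G]$ in $y$, then the Taylor series of $F\circ\Psi$ in $u$ is $\sum_\nu u^\nu F_\nu(t,1,v,e^v)$. Since $v$ and $e^v$ are algebraically independent, $F[G]=0$. If $J=\varnothing$, this says that $F=0$. For $m=0$ the argument applies at every $t^0\in\C^k$, which proves the last assertion of the proposition.

\emph{Step 3: independence.} Suppose that $F\neq0$. By Taylor's formula, some derivative $(\partial_z^\beta F)[G]$ is non-zero. Taking $|\beta|$ minimal and replacing $F$ by one of its derivatives, we may assume that $F[G]=0$ and $(\partial F/\partial z_i)[G]\ne0$ for some $i\in J$. Let $Q(t,y)$ be the lowest homogeneous part of the latter series, and let $\mu$ be its degree. We may assume that $F$ is holomorphic, and $|F|\le C$, for $t\in V$ and $|y|,|z_J|\le\eta$, where $0<\eta\le1$.

Consider large $j$ with $i_j=i$ and $t^j\in V'$, where $V'\Subset V$ is a fixed smaller ball about $t^0$. There are infinitely many such $j$, because $x_0\in K_i$. Modulo $(y)^{2\nu_j}$, the only non-zero component of $G-G^j$ is the $i$-th, and it equals $a_j^{\nu_j}P_{\nu_j}$. Expanding $F$ about $G$, we get
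\[
F[G^j]\equiv-a_j^{\nu_j}P_{\nu_j}\cdot(\partial F/\partial z_i)[G]\pmod{(y)^{2\nu_j}}.
\]
So, once $\nu_j>\mu$, the part of degree $\nu_j+\mu$ of $F[G^j]$ is $-a_j^{\nu_j}P_{\nu_j}Q$. By~\eqref{eq:b}, $F[G^j]$ is holomorphic and bounded by $C$ for $t\in V$ and $|y|\le\eta/b_j$. Cauchy's inequalities give
\[
|a_j(t)^{\nu_j}P_{\nu_j}(y)Q(t,y)|\le C(2b_j/\eta)^{2\nu_j}\qquad(t\in V,\ |y|<2).
\]
Apply Lemma~\ref{lem:division} with $\delta=Q$ and $E=\overline{V'}\times\{|y|\le1\}$, and evaluate at $t^j$. We obtain
\[
b_j^{3\nu_j}\le C'(2b_j/\eta)^{2\nu_j},
\]
with $C'$ independent of $j$. This is impossible, as $b_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Necessity was shown in Section~\ref{sec:background}. Let $f$ be admissible and put $k=h-2$, so that $M\subset\R^{2k-1}$. After an affine change of coordinates, $0\in M$ and $T_0M$ contains the subspace $\R^k\subset\C^k$. Then $\ell=\gamma|_M$ is a closed embedding of $M$ into $\C^k$, and $\omega=d\ell_1\wedge\dots\wedge d\ell_k$ is non-zero at $0$. Since $d\ge k+2$, there are two coordinate functions $\xi,v$ with $\omega\wedge d\xi\wedge dv\not\equiv0$ on $M$.

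Write $\{f>h\}=g^{-1}(0)$, with $g\not\equiv0$ real analytic on $M$. If $\omega\wedge dg\wedge dv\not\equiv0$, put $u=g$. Otherwise put $u=ge^\xi$, for which $\omega\wedge du\wedge dv=ge^\xi\,\omega\wedge d\xi\wedge dv$. In both cases $u^{-1}(0)=\{f>h\}$, and the complexification of $\Phi=(\ell,u,v):M\to\C^h$ has generic rank $h$.

Apply Proposition~\ref{prop:model} to the closed sets $K_i=\{f\ge h+1+i\}$, $1\le i\le n-h-1$, and put $\iota=\Psi\circ\Phi:M\to\C^n$. Its first $k$ components are $\ell$, so $\iota$ is a closed embedding. By~\eqref{eq:hc} and Lemma~\ref{lem:kernel}(a),
\[
\dim_{HC}\iota(M)_{\iota(p)}=r^3_{\Phi(p)}(\Psi).
\]
This equals $h$ if $f(p)=h$, and it equals $h+1+\#\{i:p\in K_i\}=f(p)$ if $f(p)>h$.

If $n=h+1$ and $M\subset\R^{2k}=\C^k$, we argue in the same way, taking for $\ell$ the inclusion and using the case $m=0$ of the proposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
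\section{CR codimensions two and three}
\label{sec:low}

Here we need another variant of Osgood's map.

\begin{lemma}
\label{lem:osgood}
Let $g_1,\dots,g_l$ be holomorphic on a domain in $\C^{h-1}$, not all zero, with common zero set $Z$. Put $\chi(z,v)=\sum_{i=1}^lg_i(z)v^i$ and $\Psi(z,v)=(z,\chi,\chi e^v)$. Then $r^3_{(z,v)}(\Psi)$ equals $h$ for $z\notin Z$, and $h+1$ for $z\in Z$.
\end{lemma}

\begin{proof}
If $z_0\notin Z$, the polynomial $\chi(z_0,\cdot)$ is non-constant. So $\Psi$ is finite at $(z_0,v_0)$, and $r^3=h$ there.

Let $z_0\in Z$, and let $F=\sum_jF_j(z,y_1)y_2^j$ lie in $\ker\Psi^*_{(z_0,v_0)}$. Thus $\sum_jF_j(z,\chi)\chi^je^{jv}=0$. Since $\chi(z_0,\cdot)=0$, the function $F_j(z,\chi)\chi^j$ is a power series in $z-z_0$ of order at least $j$, with coefficients in $\C[v]$. So the coefficient of each monomial in $z-z_0$ in our identity is a finite sum $\sum_jp_j(v)e^{jv}$ with polynomials $p_j$, all of which must vanish. Hence $F_j(z,\chi)=0$ for all $j$. The map $(z,\chi)$ has generic rank $h$, so $F=0$.
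\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $p\in S(M)$, and let $\vp:A\to\C^n$ be the complexification of the inclusion near $p$. By Lemma~\ref{lem:fibres}(a), $\fbd_p\vp\ge d-h+1$, so $d\vp_p$ has rank at most $h-1$. The image of $d\vp_p$ is the complex span of $T_pM$, whose dimension is at least $d/2=h-c/2>h-2$. So this span has dimension $h-1$.

Take $p=0$, and let $z:\C^n\to\C^{h-1}$ be a linear projection onto the span. Near $0$ it maps $M$ diffeomorphically onto a submanifold $N\subset\C^{h-1}$ of codimension $2h-2-d=c-2$. Moreover $z\circ\vp$ is a submersion. We may thus assume that $A=D\times\Delta$, with polydiscs $D\subset\C^{h-1}$ and $\Delta\subset\C^{d-h+1}$, and that $z\circ\vp$ is the projection onto $D$.

If $(z_0,v_0)\in\nR(\vp)$, the fibre of $\vp$ through this point has dimension at least $d-h+1$, so it is $\{z_0\}\times\Delta$. By Lemma~\ref{lem:kernel}(b), all of it lies in $\nR(\vp)$. Hence $\nR(\vp)=Z\times\Delta$, and $Z$ is a proper analytic subset of $D$ by Theorem~\ref{thm:GP}(b). By~\eqref{eq:hc}, $z$ maps $S(M)$ onto $N\cap Z$.

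Conversely, let $N$ and $Z$ be given, and choose $\Psi$ for $Z$ as in Lemma~\ref{lem:osgood}. Since $N$ has codimension at most $1$, the form $dz_1\wedge\dots\wedge dz_{h-1}$ does not vanish on it. Since $d\ge h$, there is a real analytic function $v$ on $N$ such that the complexification of $(z,v)$ has generic rank $h$. By~\eqref{eq:hc} and Lemma~\ref{lem:kernel}(a), the graph $\Psi\circ(z,v):N\to\C^{h+1}\subset\C^n$ has generic holomorphic closure dimension $h$ and exceptional set $N\cap Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

For $c\le2$, part (i) follows from Theorem~\ref{thm:size}. Let $c=3$, so that $d\ge3$, and suppose that such an embedding exists. Theorem~\ref{thm:low} identifies each coordinate hyperplane, near $0$, with a manifold of dimension $2h-4$ in $N\cap Z$. Since $\dim_\C Z\le h-2$, this manifold has complex tangent spaces at its generic points, and hence at $0$. So its tangent space at $0$ is the maximal complex subspace of $T_0N$. This cannot hold for two different hyperplanes, which proves (i).

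Part (ii) requires an extension theorem. The \emph{rational hull} of a compact set $L\subset\C^k$ is
\[
\widetilde L=\{t\in\C^k:\ g(t)\in g(L)\text{ for every polynomial }g\}.
\]
If $L$ lies in an open ball $D$, so does $\widetilde L$. By polynomial approximation, a function in $\OO(D)$ with no zeros on $L$ has none on $\widetilde L$. Let $q$ be meromorphic in $D$ and holomorphic near $L$, and write $q=a/b$ with $a,b\in\OO(D)$ coprime at every point. Applying the last remark to $b$, and to $a-q(t)b$ for $t\in\widetilde L$, we see that
\begin{equation}
\label{eq:hull}
q\text{ is holomorphic near }\widetilde L,\qquad\text{and}\qquad q(\widetilde L)=q(L).
\end{equation}

\begin{proposition}
\label{prop:hartogs}
Let $D\subset\C^k$ be a ball, and let $\psi(t,w)$ be a holomorphic map from a neighbourhood of $D\times\{0\}$ to $\C^m$, with $\psi(t,0)=0$. Put $\Psi=(t,\psi)$ and $r^i(t)=r^i_{(t,0)}(\Psi)$. Suppose that $r^2\ge k+\rho$ on $D$, and that $r^3=k+\rho$ on a non-empty compact set $L\subset D$. Then there is a non-zero $\sigma\in\OO(D)$ such that $r^3(t)=k+\rho$ at every interior point $t$ of $\widetilde L$ with $\sigma(t)\ne0$.
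\end{proposition}

The proof uses a convergent version of the Eisenstein series that Belotto da Silva, Curmi and Rond employ in~\cite{BCR1,BCR2}. Let $\K$ be a field of characteristic zero. A \emph{Weierstrass family} consists of $\K$-algebras $\K[y]\subset\K\langle y\rangle\subset\K[[y]]$, one for each number of variables, with the following properties. They are invariant under permutations of the variables, and $\K\langle y,\tilde y\rangle\cap\K[[y]]=\K\langle y\rangle$. They contain the inverses of their elements with non-zero constant term, and they are closed under Weierstrass division.

By Denef and Lipshitz~\cite[Thm.~1.1, Rem.~1.3]{DL} (see also \cite[\S2]{BCR1}), each $\K\langle y\rangle$ is then a Noetherian regular local ring with completion $\K[[y]]$. The preparation theorem holds in it, and so does Artin approximation for polynomial equations. Consequently,
\begin{equation}
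\label{eq:prime}
\pp\,\K[[y]]\text{ is prime, for every prime ideal }\pp\subset\K\langle y\rangle.
\end{equation}
Indeed, if $FG\in\pp\,\K[[y]]$, approximation shows that $F$ or $G$ is a limit of elements of $\pp$.

\begin{lemma}
\label{lem:eisenstein}
Let $\K$ be the field of meromorphic germs at $t_0\in\C^k$. Let $\K\langle y\rangle$ be the set of $F\in\K[[y]]$ such that $\delta F(t,\delta y)\in\C\{t-t_0,y\}$ for some non-zero $\delta\in\OO_{t_0}$. These rings form a Weierstrass family.
\end{lemma}

\begin{proof}
A series $\sum F_\alpha y^\alpha$ belongs to $\K\langle y\rangle$ exactly when, for some $\delta\neq0$ and some $C$, all the functions $\delta^{|\alpha|+1}F_\alpha$ are holomorphic and bounded by $C^{|\alpha|+1}$ on one neighbourhood of $t_0$. Only the axioms on inverses and division are not immediate, and the first is the case $e=0$ of what follows.

Let $F,G\in\K\langle y_1,\dots,y_m\rangle$, with a common $\delta$, and let $F(0,\dots,0,y_m)=y_m^e+\cdots$. Put $a=e+2$ and $b=ae+2$. Substitute $\delta^ay_m$ for $y_m$, and $\delta^by_i$ for $y_i$ when $i<m$. In $\delta^{-ae}F$, the coefficient of $y_m^e$ is then $1$, and every other non-zero $F_\alpha$ is multiplied by a power of $\delta$ with exponent between $|\alpha|+1$ and $b|\alpha|$. So $\delta^{-ae}F$ becomes a convergent series, regular of order $e$ in $y_m$, and $\delta G$ becomes convergent too. Divide in $\C\{t-t_0,y\}$ and undo the substitution.
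\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hartogs}]
\emph{Step 1: formal relations.} For a field $\F\supset\OO(D)$, let $J_\F$ be the kernel of the homomorphism $\F[[y]]\to\F[[w]]$ given by $y\mapsto\psi$. It is a prime ideal. Let $\MM$ be the field of meromorphic functions on $D$, and put $\rho'=\dim\MM[[y]]/J_\MM$. After a $\C$-linear change of $y$, this ring is a finite extension of $\MM[[y']]$, where $y'=(y_1,\dots,y_{\rho'})$. For $j>\rho'$, the prime ideal $J_\MM\cap\MM[[y',y_j]]$ has height one. It is therefore generated by a Weierstrass polynomial in $y_j$, which we write as $P_j=\sum_\alpha p_{j\alpha}(t)y^\alpha$.

By Baire's theorem there is a point $t\in D$ at which all the $p_{j\alpha}$ are holomorphic. There the $P_j$ are formal relations among the components of $\Psi$, so $r^2(t)\le k+\rho'$. Hence $\rho\le\rho'$.

Let $\K$ be a field extension of $\MM$. Membership in $J_\K$ is expressed by linear equations over $\MM$, each involving finitely many coefficients. So any $\MM$-linear map $\lambda:\K\to\MM$, applied to coefficients, sends $J_\K$ into $J_\MM$. It follows that $J_\K\cap\K[[y']]=0$, and so $\K[[y]]/J_\K$ is a finite extension of $\K[[y']]$. The ideal $J_\K\cap\K[[y',y_j]]$ is generated by a Weierstrass polynomial dividing $P_j$. Applying a $\lambda$ with $\lambda(1)=1$, we see that its degree is at least that of $P_j$. So this ideal is again generated by $P_j$.

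\emph{Step 2: convergence along $L$.} Let $t_0\in L$, and let $\K$ and $\K\langle y\rangle$ be as in Lemma~\ref{lem:eisenstein}. We claim that $\rho'=\rho$ and that $P_j\in\K\langle y\rangle$ for all $j$.

The prime ideal $I=\ker\Psi^*_{(t_0,0)}$ of $\C\{t-t_0,y\}$ has height $m-\rho$, and it lies in $(y)$ because $\psi(t,0)=0$. The localization of $\C\{t-t_0,y\}$ at $(y)$ is regular of dimension $m$, with completion $\K[[y]]$. Hence $\dim\K[[y]]/I\K[[y]]=\rho$. Put $\pp=J_\K\cap\K\langle y\rangle$. Then
\[
I\,\K[[y]]\subset\pp\,\K[[y]]\subset J_\K .
\]
The last two ideals are prime, by~\eqref{eq:prime}, and $\dim\K[[y]]/J_\K=\rho'\ge\rho$. Therefore $\rho'=\rho$ and $\pp\,\K[[y]]=J_\K$.

In particular $\pp+(y')$ is primary to the maximal ideal. By Weierstrass division, $\K\langle y\rangle/\pp$ is then finite over $\K\langle y'\rangle$, so the prime ideal $\pp_j=\pp\cap\K\langle y',y_j\rangle$ is non-zero. Its extension to $\K[[y',y_j]]$ is a non-zero prime ideal inside the height one prime $(P_j)$, so the two are equal. Thus some element of $\pp_j$ is a formal unit times $P_j$. By the preparation theorem in $\K\langle y',y_j\rangle$ and its uniqueness statement, $P_j\in\K\langle y',y_j\rangle$.

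\emph{Step 3: extension.} By Step 2, there are finitely many triples of balls $V''\Subset V'\Subset V\subset D$, with the $V''$ covering $L$, and non-zero functions $\delta_V\in\OO(V)$, such that every $\delta_V^{|\alpha|+1}p_{j\alpha}$ is holomorphic and bounded by $C^{|\alpha|+1}$ on $V$.

Consider the irreducible hypersurfaces of $D$ that are poles of some $p_{j\alpha}$ and meet some $\overline{V'}$. Each contains one of the finitely many components of $\{\delta_V=0\}$ that meet $\overline{V'}$, so they are finite in number. Choose a non-zero $\sigma\in\OO(D)$ that vanishes on each of them to an order at least as large as the multiplicities of all these components. Then $q_{j\alpha}=\sigma^{|\alpha|+1}p_{j\alpha}$ is holomorphic on every $V'$, and $|\delta_V^{|\alpha|+1}q_{j\alpha}|\le C_1^{|\alpha|+1}$ there. By Lemma~\ref{lem:division}, $|q_{j\alpha}|\le C_2^{|\alpha|+1}$ on $L$. By~\eqref{eq:hull}, the $q_{j\alpha}$ are holomorphic near $\widetilde L$ and satisfy the same bound on $\widetilde L$.

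So if $t$ is an interior point of $\widetilde L$ and $\sigma(t)\ne0$, all the $P_j$ converge near $(t,0)$. They belong to $\ker\Psi^*_{(t,0)}$, whence $r^3(t)\le k+\rho$. The opposite inequality follows from $r^3\ge r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\emph{(ii)}]
Here $d=2k$ and $h=k+2$, with $k\ge2$. In $\R^d$ consider the hyperplanes $S_0=\{x_1=x_2\}$ and $S_i=\{x_i=0\}$ for $1\le i\le d$, their union $S$, and the closed cone
\[
K=\{x\in S_0:\ x_i\le2x_j\text{ for all }i,j\}.
\]
All coordinates of a non-zero point of $K$ are positive. Let $f$ equal $h$ off $S$, $h+1$ on $S\setminus K$, and $h+2$ on $K$. It is admissible and semialgebraic. Suppose that an embedding $\iota$ realizes $f$ near $0$, with $\iota(0)=0$. Let $\vp$ be its complexification, and let $B_i$ be the complexification of $S_i$. We work near the origin throughout.

\emph{Step 1: a normal form.} By Theorem~\ref{thm:GP}(b), $B_i\subset\nR(\vp)$. So $\vp|_{B_i}$ has rank at most $k$, by Lemma~\ref{lem:fibres}. Thus the real subspace $d\iota_0(S_i)$, of dimension $2k-1$, lies in a complex subspace of dimension $k$, and therefore contains a complex subspace $T_i$ of dimension $k-1$. Since $\bigcap_iS_i=\{0\}$ and $k\ge2$, the $T_i$ are not all equal. Two different ones span a complex subspace of dimension at least $k$, so $d\iota_0(\R^d)$ is a complex subspace.

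After a linear change of coordinates, the image of $\iota$ is therefore a graph $y=\psi(\zeta,\bar\zeta)$ over $\C^k$. We use $\zeta$ as a coordinate on $\R^d$. Then $S_i$ is a smooth real hypersurface in $\C^k$ with complex tangent space $T_i$ at $0$, and $\vp(z,w)=(z,\psi(z,w))$.

The projection $z:B_i\to\C^k$ is a submersion, and $\vp|_{B_i}$ has rank at most $k$. Hence $\psi=\psi_i(z)$ on $B_i$, for a holomorphic map $\psi_i$. If $T_i\ne T_j$, then $z:B_i\cap B_j\to\C^k$ is also a submersion, so $\psi_i=\psi_j$. If $T_i=T_j$, both differ from some $T_l$. So all the $\psi_i$ coincide, and after replacing $y$ by $y-\psi_1(z)$ we have $\psi=0$ on every $B_i$.

\emph{Step 2: reduction to Proposition~\ref{prop:hartogs}.} Choose neighbourhoods $W_i$ of $0$ in $B_i$ on which the fibres of $z$ are connected. For small $t$, the sets $W_i\cap\{z=t\}$ and $W_j\cap\{z=t\}$ meet whenever $T_i\ne T_j$. So $\bigcup_iW_i\cap\{z=t\}$ is a connected subset of a fibre of $\vp$. It contains $(t,\bar t)$ if $t\in S$.

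Let $t\mapsto(t,\beta(t))\in W_1$ be a holomorphic section through $0$ over a small ball $D$, and put $\Psi(t,w)=\vp(t,\beta(t)+w)$. By Lemma~\ref{lem:kernel}(b) and~\eqref{eq:hc},
\[
r^3_{(t,0)}(\Psi)=f(t)\qquad(t\in S\cap D).
\]
Since $B_1\subset\nR(\vp)$, Theorem~\ref{thm:GP}(a) gives $r^2_{(t,0)}(\Psi)\ge h+1=k+3$ for all $t\in D$.

\emph{Step 3: a rational hull.} Choose linear coordinates on $\C^k$ with $\re\zeta_1=x_1+\dots+x_d+O(|x|^2)$. Let $\Omega$ be the part of the orthant $\{x_1\ge0,\dots,x_d\ge0\}$ in a small closed ball about $0$. On $\Omega$, the function $\re\zeta_1$ is comparable to $|\zeta|$. So for small $\varepsilon>0$ the compact sets
\[
E=\{\zeta\in\Omega:\ \varepsilon\le\re\zeta_1\le2\varepsilon\},\qquad L=E\cap\{x_1\cdots x_d=0\}
\]
lie in $D$ and in the interior of that ball. Also $L\subset S\setminus K$.

We claim that $E\subset\widetilde L$. Otherwise some polynomial $g$ vanishes at a point $b\in E$ and nowhere on $L$. The set $Y=\{\zeta\in E:g(\zeta)=0,\ \re\zeta_1=\re b_1\}$ is compact and non-empty. Among its points with the largest $\im\zeta_1$, choose one, $a$, with the largest Euclidean norm. All the $x_i$ are positive at $a$, so every nearby zero of $g$ with $\re\zeta_1=\re a_1$ belongs to $Y$. Let $X$ be a component of the germ of $\{g=0\}$ at $a$. It has positive dimension, since $k\ge2$. If $\zeta_1$ is non-constant on $X$, it is open, contrary to the maximality of $\im a_1$. If it is constant, then $\|\zeta\|^2$ has a local maximum on $X$, which is impossible. This proves the claim.

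Now apply Proposition~\ref{prop:hartogs} with $\rho=3$. It shows that $f=h+1$ at all points of $S$ in the interior of $E$ where $\sigma\ne0$. But near the diagonal $x_1=\dots=x_d$, the interior of $E$ contains a non-empty open piece of the real hypersurface $S_0$ that lies in $K$. The function $\sigma$ cannot vanish identically on this piece, and $f=h+2$ there. This contradiction completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:examples}

The first example proves the last assertion of Theorem~\ref{thm:size}.

\begin{example}
\label{ex:extremal}
Let $h\le d\le2h-2$, and let $N=\C^{d-h+1}\times\R^{c-2}\subset\C^{h-1}$, a real subspace of dimension $d$. Put
\[
M=\{(z,\ z_{h-1}\bar z_1,\ z_{h-1}\bar z_1e^{\bar z_1}):\ z\in N\}\subset\C^{h+1}.
\]
The complexification of $(z,\bar z_1):N\to\C^h$ has rank $h$. By Lemmas~\ref{lem:kernel}(a) and~\ref{lem:osgood}, $M$ has generic holomorphic closure dimension $h$, and $S(M)=M\cap\{z_{h-1}=0\}$. If $c=2$, this set has dimension $d-2=2h-4$. If $c\ge3$, the coordinate $z_{h-1}$ is real, and the dimension is $d-1\le2h-4$. For $d=h=2$ we recover \cite[Ex.~6.1]{AS}; a similar surface appears in~\cite{Br}.
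\end{example}

The second example explains the hypothesis of Theorem~\ref{thm:size}. It is in the spirit of the classical examples of real analytic sets that are not C-analytic (\cite{C}, \cite{WB}).

\begin{example}
\label{ex:irreducible}
The surface $W=\{x^2=y^2(1-y^2-s^2)\}\subset\R^3$ is the union of the $s$-axis and the image $W^*$ of the unit sphere under $(a,y,s)\mapsto(ay,y,s)$. On the slab $|s|<2$ put
\[
\theta(x,y,s)=\Big(x+\sin\frac{1}{4-s^2},\ y,\ s\Big),
\]
and let $R=\theta(W^*)\cup\{y=0\}$. In the slab, $R$ equals $\theta(W)\cup\{y=0\}$, and off the compact set $\theta(W^*)$ it is a plane. So $R$ is a closed real analytic subset of $\R^3$, of pure dimension $2$.

Suppose that $R$ is the union of two closed real analytic sets. The preimage in the sphere of one of them, $X$, has interior points, so $X\supset\theta(W^*)$. Then $X$ contains an arc of the curve $\{\theta(0,0,s):|s|<2\}$, and hence all of it. For $|x_0|\le1$, this curve meets the line $\{x=x_0,\ y=0\}$ in a sequence that accumulates at $s=2$. So $X$ contains all these lines, and hence the plane. Thus $X=R$, and $R$ is irreducible in the sense of~\cite{AS}.

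Embed $\R^3$ in $\C^2$ by $(z_1,z_2)=(x+is,y)$. Off $\theta(W^*)$, the set $R$ is a complex line, so $\dim_{HC}R_p=1$ there. Where $y\neq0$, the holomorphic function $z_2$ is real and non-constant on every open piece of $R$. No such piece can lie in a complex curve, so $\dim_{HC}R_p=2$. Both values are taken on open sets of dimension $2$, and so the holomorphic closure dimension of $R$ is not constant off any subset of smaller dimension.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{AR} J. Adamus and S. Randriambololona,
\textit{Tameness of holomorphic closure dimension in a semialgebraic set}, Math. Ann. \textbf{355} (2013), 985--1005.

\bibitem{AS} J. Adamus and R. Shafikov,
\textit{On the holomorphic closure dimension of real analytic sets}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5761--5772; arXiv:0804.4511.

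\bibitem{BCR1} A. Belotto da Silva, O. Curmi and G. Rond,
\textit{On rank theorems for morphisms of local rings}, arXiv:2205.03079.

\bibitem{BCR2} A. Belotto da Silva, O. Curmi and G. Rond,
\textit{On the Nash points of subanalytic sets}, J. Singul. \textbf{27} (2024), 68--88.

\bibitem{BM} E. Bierstone and P. D. Milman,
\textit{Semianalytic and subanalytic sets}, Inst. Hautes {\'E}tudes Sci. Publ. Math. \textbf{67} (1988), 5--42.

\bibitem{Br} M. Brunella,
\textit{Singular Levi-flat hypersurfaces and codimension one foliations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 661--672; arXiv:math/0701607.

\bibitem{C} H. Cartan,
\textit{Vari{\'e}t{\'e}s analytiques r{\'e}elles et vari{\'e}t{\'e}s analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

\bibitem{DL} J. Denef and L. Lipshitz,
\textit{Ultraproducts and approximation in local rings. II}, Math. Ann. \textbf{253} (1980), 1--28.

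\bibitem{Ga1} A. Gabrielov,
\textit{Formal relations between analytic functions}, Funct. Anal. Appl. \textbf{5} (1971), 318--319.

\bibitem{Ga2} A. Gabrielov,
\textit{Formal relations between analytic functions}, Math. USSR Izv. \textbf{7} (1973), 1056--1088.

\bibitem{LL} B. Lamel and J. Lebl,
\textit{Intrinsic complexification of real-analytic varieties}, arXiv:2409.13127.

\bibitem{Lo} S. {\L}ojasiewicz,
``Introduction to Complex Analytic Geometry'', Birkh\"{a}user, Basel, 1991.

\bibitem{O} W. F. Osgood,
\textit{On functions of several complex variables}, Trans. Amer. Math. Soc. \textbf{17} (1916), 1--8.

\bibitem{P1} W. Paw{\l}ucki,
\textit{On relations among analytic functions and geometry of subanalytic sets}, Bull. Polish Acad. Sci. Math. \textbf{37} (1989), 117--125.

\bibitem{P2} W. Paw{\l}ucki,
\textit{On Gabrielov's regularity condition for analytic mappings}, Duke Math. J. \textbf{65} (1992), 299--311.

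\bibitem{S} R. Shafikov,
\textit{Real analytic sets in complex spaces and CR maps}, Math. Z. \textbf{256} (2007), 757--767.

\bibitem{WB} H. Whitney and F. Bruhat,
\textit{Quelques propri{\'e}t{\'e}s fondamentales des ensembles analytiques-r{\'e}els}, Comment. Math. Helv. \textbf{33} (1959), 132--160.

\end{thebibliography}

\end{document}
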